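\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[left=2.3cm, right=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\md}[1]{\ [\bmod\ #1]}

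\begin{document}

\title[Numbers of points modulo $p$ in higher dimension]{On the number of points modulo $p$\\ of varieties of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_X(p)$ be the number of $\mathbf{F}_p$-points of a scheme $X$ of finite type over $\Z$. Devin proved that the good primes for which $N_X(p)$ avoids finitely many given integers modulo $p$ form a set which is empty or of positive lower density, when $X$ is a curve, a surface, or a threefold with a model satisfying $b_3=0$. We prove this in every dimension, provided that the part of the cohomology carrying holomorphic forms of degree at least $3$ comes from Hecke characters. The rest of the cohomology is arbitrary. We also show that the density exists and is rational, and we give lower bounds in terms of Betti numbers. In dimension $d\geq2$, the same results hold modulo $p^{d-1}$ with no hypothesis on $X$. The main tool is an equidistribution theorem modulo $1$ for values of algebraic Hecke characters at primes.
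\end{abstract}

\maketitle

\section*{Introduction}

For a scheme $X$ of finite type over $\Z$ and a prime $p$, write $N_X(p)=|X(\mathbf{F}_p)|$. We ask how often $N_X(p)$ is congruent modulo $p$ to a fixed integer. This question contains the problem of counting the ordinary primes of a curve. It also arises in the work of Fouvry and Katz \cite[Th. 8.1]{FK}, whose sharpest estimates for exponential sums over $X$ apply once $p\nmid N_X(p)$ for infinitely many $p$.

Devin \cite[Th. 0.1]{Dev} showed that in small dimension one prime is enough. Suppose that $\dim X_\Q\leq2$, or that $X_\Q$ is a threefold with a smooth projective model satisfying $b_3=0$. If one prime outside a finite set $\Sigma'_X$ satisfies $N_X(p)\not\equiv a_1,\dots,a_n\md{p}$, then the primes with this property have positive lower density. The restriction on $X$ comes from the method: after removing terms divisible by $p$, what remains of $N_X(p)$ has to be $O(p)$. A holomorphic form of degree $j\geq3$ leaves a term of size $p^{j/2}$. We show how to handle such terms when they come from Hecke characters, without assuming anything about the smaller ones.

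The statement requires some definitions. The (natural) density $\dens(E)$ of a set $E$ of primes is the limit of $|E\cap[1,x]|/\pi(x)$, when it exists. In the Grothendieck group of $\ell$-adic representations of $\Gamma=\Gal(\Qb/\Q)$, write
$$h_\ell(X)=\sum_i(-1)^i[H^i_c(X_{\Qb},\Qb_\ell)]=\sum_Rm_R[R],$$
with $R$ irreducible. The $R$ with $m_R\neq0$ are the \emph{constituents} of $h_\ell(X)$. Each has a weight and Hodge--Tate weights, normalized so that $\Q_\ell(-1)$ has weight $2$ and Hodge--Tate weight $1$. A representation is \emph{potentially abelian} if some open subgroup has abelian image. For an integer $k\geq1$ we consider the following condition.
\begin{enumerate}[label=$(\mathrm{H}_k)$]
\item For every $\ell$, every constituent of $h_\ell(X)$ which has weight $>2k$ and a Hodge--Tate weight $<k$ is potentially abelian.
\end{enumerate}
Fix a geometric Frobenius element $\Frob_p\in\Gamma$ for each $p$. As in \cite[\S 4.8]{Ser12} and \cite{Dev}, let $\Sigma_X$ be a finite set of primes such that
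\begin{equation}\label{eq_trace}
N_X(p)=\tr(\Frob_p\mid h_\ell(X))\qquad(p\notin\Sigma_X,\ \ell\neq p).
\end{equation}
Devin's set $\Sigma'_X$ contains $\Sigma_X$. Let $B=\sum_i\dim H^i_c(X(\CC),\Q)$. Let $e^{i,j}(X)$ be the Hodge--Deligne numbers of $X_\CC$: they are additive in $X$, and equal $(-1)^{i+j}h^{i,j}$ in the smooth projective case.

\begin{theo}\label{Th_main}
Let $X$ be a scheme of finite type over $\Z$ satisfying $(\mathrm{H}_k)$. For $a_1,\dots,a_n\in\Z$, set
$$E=\{p\notin\Sigma_X,\ N_X(p)\not\equiv a_1,\dots,a_n\md{p^k}\}.$$
\begin{enumerate}[label=(\roman*)]
\item Either $E$ is empty, or $\dens(E)$ exists and is a positive rational number.
\item If $e^{i,j}(X)\neq0$ for some $(i,j)\neq(0,0)$ with $i<k$, then $\dens(E)\geq B^{-2}$, whatever $n$ and $a_1,\dots,a_n$ are.
\item The set $\{p\notin\Sigma_X,\ p^k\nmid N_X(p)\}$ is empty or has density at least $B^{-2}$.
\item If $|a|>B$, the primes with $N_X(p)\equiv a\md{p^k}$ have density $0$.
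\end{enumerate}
\end{theo}

The hypothesis can be checked geometrically. Call a variety over $\Qb$ \emph{CM-dominated} if it receives a dominant rational map from a product of Fermat hypersurfaces, abelian varieties with complex multiplication, and curves whose Jacobians have complex multiplication.

\begin{prop}\label{Prop_cases}
Condition $(\mathrm{H}_k)$ holds in the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\dim X_\Q\leq k+1$;
\item $X$ is given by an equation $c_1x_1^{m_1}+\dots+c_rx_r^{m_r}=c_0$ with $c_1\cdots c_r\neq0$ and $m_i\geq1$, and $k$ is arbitrary;
\item $k=1$, $\dim X_\Q=3$, and each $3$-dimensional component of $X_{\Qb}$ is CM-dominated or has a smooth projective model with $h^{3,0}=0$;
\item $k=1$, $X_\Q$ is smooth and projective of any dimension, and each component of $X_{\Qb}$ is CM-dominated or has $h^{j,0}=0$ for all $j\geq3$.
\end{enumerate}
\end{prop}

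Thus the case $k=1$ of Theorem \ref{Th_main} contains Devin's theorem. It also covers every uniruled threefold, and every threefold birational to a Fermat threefold, whatever its boundary and singularities. Part (ii) dispenses with the initial prime. For smooth projective $X$ and $k=1$, it only asks for a non-zero holomorphic form of positive degree. By (a), the theorem holds modulo $p^{d-1}$ for all schemes of relative dimension $d\geq2$. The application to the $A$-numbers of Fouvry and Katz in \cite[Cor. 0.2]{Dev} uses only the infinitude of $\{p,\ p\nmid N_X(p)\}$, so it extends to schemes satisfying $(\mathrm{H}_1)$. We do not prove the statement modulo $p$ for all $X$; see section \ref{Sec_limit}.

Theorem \ref{Th_main} is proved in section \ref{Sec_main}. Modulo $p^k$, we write $N_X(p)$ as $s(p)+u(p)$, where $s(p)=O(p^k)$ and $u(p)$ is a sum of values of Hecke characters. Where $u$ vanishes we follow the argument of Katz and Ogus \cite[\S 2.7]{Ogus}, in the form given by Sawin \cite{Saw}. Elsewhere, the equidistribution of $u(p)/p^k$ modulo $1$ would not suffice, since $s(p)/p^k$ could compensate for it. We prove instead that $u(p)/p^k$ is equidistributed in $\R/\ell^\nu\Z$ along every Chebotarev class on which $u$ is not identically zero. If $(s(p)+u(p)-a)/p^k$ is an integer, its residue modulo $\ell^\nu$ is determined by a Chebotarev class. This confines $u(p)/p^k$ to an arc of bounded length in a circle of length $\ell^\nu$.

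Congruences modulo $p$ for Frobenius traces of weight $1$ have recently been studied by Luca and Zudilin \cite{LZ}, Matsusaka and Seki \cite{MS} and Tsuruta \cite{Tsu}. In higher weight, Wang, Yi and Zhang \cite{WYZ} proved that $p\nmid\tau(p)$ for a positive proportion of primes, where $\tau$ is Ramanujan's function. Their method uses $q$-expansions and concerns the residue $0$. Neither their result nor ours contains the other.

Our second result describes the whole distribution of the residue of $N_X(p)$. It applies for instance to smooth diagonal hypersurfaces of dimension $d\geq3$ and degree at least $d+2$.

\begin{theo}\label{Th_law}
Suppose that $X$ satisfies $(\mathrm{H}_1)$, and that $X_\Q$ is smooth and projective with $h^{2,0}=0$ and $h^{j,0}\neq0$ for some $j\geq3$. Then there is a rational number $\varrho\geq B^{-2}$ such that the numbers $N_X(p)/p$ are equidistributed in $\R/\Z$ for the measure $\varrho\,dx+(1-\varrho)\delta_0$.
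\end{theo}

The proof is in section \ref{Sec_analytic}, together with the estimate for exponential sums on which both theorems rest. Section \ref{Sec_ex} gives examples.

\bigskip

\noindent\emph{Notations.}
Schemes are separated; for counting points one reduces to this case by a stratification. Representations are continuous, finite-dimensional over $\Qb_\ell$, and unramified at almost all primes. We write $\Gamma_F=\Gal(\Qb/F)$, and $\chi$ for the character of $\Q_\ell(-1)$, so that $\chi(\Frob_p)=p$. For $K/\Q$ finite Galois and $g\in\Gal(K/\Q)$, we let $\Gamma(g)$ be the inverse image of $g$ in $\Gamma$, and $\mathcal{P}(g)$ the set of unramified primes whose Frobenius is conjugate to $g$. Finally $e(x)=\exp(2i\pi x)$.

\section{Preliminaries on Galois representations}

\subsection{Serre's density results}

Let $\rho$ be a semisimple representation of $\Gamma_F$. The Zariski closure $G$ of its image is reductive. Every open subgroup of $\rho^{-1}(G^0)$ has Zariski dense image in the identity component $G^0$. Hence a regular function on a component $C$ of $G$ is zero as soon as it vanishes on a non-empty open subset of $\rho^{-1}(C)$. We use the following form of the Chebotarev theorem (\cite{Ser81}, \cite[Th. 3]{Raj}).

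\begin{theo}[Serre]\label{Th_Serre}
If a Zariski closed subset of $G$ is stable under conjugation and contains no component of $G$, then it contains $\rho(\Frob_\gq)$ only for a set of primes $\gq$ of density $0$.
\end{theo}

The argument for part (b) of the next lemma is also from \cite{Ser81}.

\begin{lem}\label{Lem_mean}
Let $V=\sum m_R[R]$ be a virtual representation of $G$, the $R$ being irreducible and distinct.
\begin{enumerate}[label=(\alph*)]
\item If $G^0$ acts non-trivially on each $R$, and $\tr V$ is constant on a component, then this constant is $0$.
\item If $V\neq0$ and $\sum|m_R|\dim R\leq B$, then $\tr V$ is not identically zero on a proportion at least $B^{-2}$ of the components.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $\Qb_\ell$ with $\CC$. A maximal compact subgroup $\mathcal{K}$ of $G(\CC)$ is Zariski dense. In (a), the subrepresentation $R^{G^0}$ of $R$ is zero, so $\tr R$ has mean $0$ on each component of $\mathcal{K}$. In (b), one has $\int_{\mathcal{K}}|\tr V|^2=\sum m_R^2\geq1$, while $|\tr V|\leq B$ on $\mathcal{K}$.
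\end{proof}

\subsection{The case $\ell=p$}

Resolution of singularities and induction on the dimension give smooth projective varieties $Y_j$ over $\Q$ and integers $n_j$ such that, for all $\ell$,
\begin{equation}\label{eq_Y}
h_\ell(X)=\sum_jn_jh_\ell(Y_j).
\end{equation}
Here $\dim Y_j\leq\dim X_\Q$, and the $Y_j$ of top dimension are models of components of $X_\Q$. So each constituent occurs in some $H^w(Y_{j,\Qb},\Qb_\ell)$. It is pure of weight $w$ \cite{Del} and de Rham \cite{Fal}. For almost all $p$, the characteristic polynomials of $\Frob_p$ on these groups lie in $\Z[x]$ and do not depend on $\ell\neq p$. The Hodge--Tate weight $i$ has multiplicity $e^{i,w-i}(X)$ in the part of weight $w$ of $h_\ell(X)$.

A de Rham $p$-adic representation $V$ is potentially semistable at $p$ \cite{Ber}, so Fontaine's construction \cite{Fon} attaches to it a Weil--Deligne representation. This construction is exact and compatible with tensor products, restriction and induction, and it leaves representations with finite image unchanged. We write $\tr^*(\Frob_p\mid V)$ for the trace of $\Frob_p$ on it. For example $\tr^*(\Frob_p\mid\Q_p(-1))=p$.

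\begin{lem}\label{Lem_p}
\begin{enumerate}[label=(\alph*)]
\item For all $p\neq\ell$ one has $\tr^*(\Frob_p\mid h_p(X))=\tr(\Frob_p\mid h_\ell(X))$. For almost all $p$, this holds for each weight separately.
\item If all the Hodge--Tate weights of $V$ are $\geq k$, then $\tr^*(\Frob_p\mid V)$ has $p$-adic valuation $\geq k$.
\item Let $V$ be a virtual de Rham $p$-adic representation of $\Gamma$ whose trace vanishes on a neighbourhood of $\Frob_p$. Then $\tr^*(\Frob_p\mid V)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a smooth proper variety over $\Q_p$, with any reduction, the two alternating sums of traces are the same integer by Ochiai's theorem \cite[Th. B and D]{Och}. In the case of good reduction the traces agree in each degree, by \cite{KM} and \cite{Fal}. Now use (\ref{eq_Y}).

(b) Over an extension of $\Q_p$ where $V$ is semistable, its filtered module is weakly admissible. Its slopes are therefore at least the smallest Hodge--Tate weight. These slopes are the valuations of the eigenvalues of $\Frob_p$.

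(c) Choose $K/\Q$ finite Galois such that $\tr V=0$ on $\Gamma(g)$, where $g$ is the image of $\Frob_p$. Let $F$ be the fixed field of $g$, and let $\epsilon$ run over the characters of $\Gal(K/F)$. The combination $\sum_\epsilon\epsilon(g)^{-1}[V|_{\Gamma_F}\otimes\epsilon]$ has trace zero on all of $\Gamma_F$. By linear independence of characters, it is zero. Applying $\tr^*(\Frob_p\mid\cdot)$, computed over the relevant completion of $F$, gives $[K:F]\tr^*(\Frob_p\mid V)=0$.
\end{proof}

\subsection{Algebraic Hecke characters}

An algebraic Hecke character of $F$ modulo $\gm$ is a homomorphism $\psi$ from the fractional ideals prime to $\gm$ to $\CC^*$ such that
$$\psi((\alpha))=\alpha^t:=\prod_{\sigma:F\to\CC}\sigma(\alpha)^{t_\sigma}$$
for all totally positive $\alpha\equiv1\md{\gm}$. The integers $t_\sigma$ are its \emph{exponents} and $t$ is its \emph{type}. The integer $w=t_\sigma+t_{\bar\sigma}$ does not depend on $\sigma$. It is the \emph{weight} of $\psi$, and $|\psi(\ga)|=\Nm\ga^{w/2}$. The conjugate $\bar\psi$ has type $\bar t=(t_{\bar\sigma})_\sigma$. Two characters modulo $\gm$ of the same type are proportional on each narrow ray class.

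Let $\lambda=(\ell,\iota)$ consist of a prime and an isomorphism $\iota:\Qb_\ell\to\CC$, by which we identify the two fields. There is a de Rham character $\psi_\lambda$ of $\Gamma_F$, with Hodge--Tate weight $t_\sigma$ at $\sigma$, such that $\psi_\lambda(\Frob_\gp)=\psi(\gp)$ for $\gp\nmid\ell\gm$. If $\gp\mid\ell$ and $\gp\nmid\gm$, its Weil--Deligne representation at $\gp$ is unramified and takes the value $\psi(\gp)$ at Frobenius. Every de Rham character of $\Gamma_F$ is of the form $\psi_\lambda$. See \cite[Chap. II and III]{Ser68} and \cite[App. A.2]{BLGGT}.

\begin{lem}\label{Lem_ab}
Let $R$ be an irreducible de Rham representation of $\Gamma$, pure of weight $w$. Let $K/\Q$ be a finite Galois extension such that $\Gamma_K$ has abelian image. Let $g\in\Gal(K/\Q)$ have fixed field $F$.
\begin{enumerate}[label=(\alph*)]
\item The irreducible summands of $R|_{\Gamma_F}$ of dimension $>1$ have trace $0$ on $\Gamma(g)$.
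\item If $\psi_\lambda$ is a summand of dimension $1$, then $\psi$ has weight $w$, and every Hodge--Tate weight of $R$ is an exponent of $\psi$.
\item $R$ is a $\Q$-linear combination of representations induced from algebraic Hecke characters.
\end{enumerate}
\end{lem}

\begin{proof}
By Clifford theory, an irreducible summand of $R|_{\Gamma_F}$ is induced from an irreducible representation of some $\Gamma_{F'}$, $F\subset F'\subset K$, on which $\Gamma_K$ acts by scalars. As $K/F'$ is cyclic, this representation has abelian image, so it is a character. If $F'\neq F$, the normal subgroup $\Gamma_{F'}$ of $\Gamma_F$ does not meet $\Gamma(g)$. This proves (a).

The characters in $R|_{\Gamma_K}$ are conjugate under $\Gamma$, so their types are permutations of one another. This proves (b).

By Artin's induction theorem, $R$ is a $\Q$-linear combination of the $\Ind_F^\Q(R|_{\Gamma_F})$ as $g$ varies. So (c) follows from the first paragraph.
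\end{proof}

\section{Proof of the main result}\label{Sec_main}

Assume $(\mathrm{H}_k)$. We sort the constituents, with their multiplicities, into four parts,
$$h_\ell(X)=L_\ell+T_\ell+U_\ell+W_\ell,$$
as follows:
\begin{itemize}
\item $T_\ell$ contains those $R$ for which $R\otimes\chi^{-k}$ has finite image;
\item $L_\ell$ contains the other constituents of weight $\leq2k$;
\item $U_\ell$ contains those of weight $>2k$ with a Hodge--Tate weight $<k$;
\item $W_\ell$ contains those of weight $>2k$ whose Hodge--Tate weights are all $\geq k$.
\end{itemize}
Set $M_\ell=L_\ell+U_\ell$. Let $G_\ell$ be the Zariski closure of the image of $\Gamma$ in the direct sum of $\chi$ and all the constituents. For $a\in\Z$, let $\Omega_{a,\ell}\subset\Gamma$ be the inverse image of the union of the components of $G_\ell$ on which $\tr M_\ell$ is identically equal to $a$. It is open, closed and stable under conjugation.

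The key point is that, outside a set of density $0$, a congruence modulo $p^k$ always comes from such an identity.

\begin{theo}\label{Th_key}
The set $\Omega_a=\Omega_{a,\ell}$ does not depend on $\ell$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $p\notin\Sigma_X$ and $\Frob_p\in\Omega_a$, then $N_X(p)\equiv a\md{p^k}$;
\item the primes with $\Frob_p\notin\Omega_a$ and $N_X(p)\equiv a\md{p^k}$ have density $0$.
\end{enumerate}
\end{theo}

We first deduce the main result, and prove Theorem \ref{Th_key} in section \ref{Sec_key}.

\subsection{Proof of Theorem \ref{Th_main}}

Let $\Omega=\Gamma-\bigcup_i\Omega_{a_i}$. By Theorem \ref{Th_key} and the Chebotarev theorem, $\dens(E)$ exists and equals the Haar measure of $\Omega$, which is rational. If $p_0\in E$, then $\Frob_{p_0}\in\Omega$ by Theorem \ref{Th_key}(i). So the open set $\Omega$ is non-empty and has positive measure. This proves (i).

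Write $M_\ell=M'+M''$, where $M'$ contains the constituents with finite image. The trace of $M'$ is constant on each component. By Lemma \ref{Lem_mean}(a), on $\Omega_a$ one has $\tr M''=0$ and $\tr M'=a$. The second equality forces $\Omega_a=\emptyset$ when $|a|>B$, which proves (iv).

Under the hypothesis of (ii), some constituent has positive weight and a Hodge--Tate weight $<k$. It belongs to $M''$, so $M''\neq0$. By Lemma \ref{Lem_mean}(b), the union of all the $\Omega_a$ has measure at most $1-B^{-2}$. This proves (ii).

Finally, if $M_\ell=0$ then $\Omega_0=\Gamma$. If $M_\ell\neq0$, then $\Omega_0$ has measure at most $1-B^{-2}$ by the same lemma. This proves (iii). \qed

\subsection{Proof of Theorem \ref{Th_key}}\label{Sec_key}

The part $W_\ell$ is defined by a condition at $\ell$, whereas we need its trace at $p$ to be divisible by $p^k$. So we first show that $U_\ell$ does not depend on $\ell$. The argument is in the spirit of Serre's Frobenius tori; see \cite{Hui} for related results on abelian parts of compatible systems. Write $\tr_1$ for the sum, with multiplicities, of those eigenvalues of an endomorphism which are roots of unity.

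\begin{lem}\label{Lem_centre}
Let $V$ be a semisimple representation of $\Gamma_F$. Let $G$ be the Zariski closure of its image and $Z$ the connected centre of $G^0$. For $\gq$ outside a set of density $0$,
$$\tr_1(\Frob_\gq\mid V)=\tr_1(\Frob_\gq\mid V^Z).$$
\end{lem}

\begin{proof}
The eigenvalues of elements of $\Gamma_F$ have bounded degree over $\Q_\ell$. So the roots of unity among them have order dividing a fixed integer $N$. Decompose $V=\bigoplus V_\omega$ according to the characters $\omega$ of the torus $Z$. All the elements $\gamma$ of a component $C$ of $G$ permute the $V_\omega$ in the same way.

On the sum of the $V_\omega$ in a cycle of length $r>1$, the element $\gamma$ is conjugate to $\zeta\gamma$, where $\zeta$ is a primitive $r$-th root of unity. Such a cycle contributes $0$ to $\tr_1$.

Now let $\omega\neq1$ be fixed by $C$. Multiplying $\gamma$ by $z\in Z$ multiplies its eigenvalues on $V_\omega$ by $\omega(z)$, which is an arbitrary non-zero scalar. So $\det(\gamma^N-1\mid V_\omega)$ is not identically zero on $C$. The union of the zero sets of these functions, over all such pairs $(C,\omega)$, satisfies the hypothesis of Theorem \ref{Th_Serre}. Outside this union, only $\omega=1$ contributes.
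\end{proof}

\begin{prop}\label{Prop_indep}
Fix $\ell$. For almost all $p$, the numbers
$$s(p)=\tr(\Frob_p\mid L_\ell+T_\ell),\qquad u(p)=\tr(\Frob_p\mid U_\ell)$$
are integers, $|s(p)|\leq Bp^k$, and $N_X(p)\equiv s(p)+u(p)\md{p^k}$.
\end{prop}

\begin{proof}
The assertions on $s(p)$ follow from (\ref{eq_Y}) and purity.

\emph{Step 1.} Let $\lambda=(\ell,\iota)$ and $\lambda'=(\ell',\iota')$ be arbitrary; the case $\ell=\ell'$ is allowed. We claim that
\begin{equation}\label{eq_indep}
\iota\tr(\Frob_q\mid U_\ell)=\iota'\tr(\Frob_q\mid U_{\ell'})
\end{equation}
for a set of primes $q$ of density $1$.

Choose $K/\Q$ finite Galois such that $\Gamma_K$ has abelian image in all the constituents of $U_\ell$ and $U_{\ell'}$. Fix $g\in\Gal(K/\Q)$, with fixed field $F$. Each $q\in\mathcal{P}(g)$ lies under a prime $\gq$ of $F$ of degree $1$ with $\Frob_\gq\in\Gamma(g)$. By Lemma \ref{Lem_ab},
$$\tr(\Frob_\gq\mid U_\ell)=\sum_tu_{\lambda,t}(\gq),$$
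where $u_{\lambda,t}$ is the contribution of the one-dimensional summands of type $t$ of the restrictions to $\Gamma_F$. Finitely many types occur, and each has an exponent $t_\sigma<k$. The same holds for $\lambda'$.

Let $\psi$ be an algebraic Hecke character of $F$ whose type $t$ has an exponent $t_\sigma<k$. We apply Lemma \ref{Lem_centre} to $V=R|_{\Gamma_F}\otimes\psi_\lambda^{-1}$.

If $R$ belongs to $W_\ell$, all the Hodge--Tate weights of $V$ at $\sigma$ are positive. The character $\det V^Z$ is trivial on $Z$ and on the derived group of $G^0$, hence on $G^0$. So it has finite order, and its Hodge--Tate weight at $\sigma$ is $0$. This forces $V^Z=0$.

If $R$ belongs to $U_\ell$, then $G^0=Z$, and $V^Z$ is the largest subrepresentation of $V$ with finite image. On it $\tr_1=\tr$. By Lemma \ref{Lem_ab}(a), its trace on $\Gamma(g)$ comes exactly from the one-dimensional summands of $R|_{\Gamma_F}$ of type $t$.

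Therefore, for $\gq$ as above and outside a set of density $0$,
$$u_{\lambda,t}(\gq)=\psi(\gq)\,\tr_1\bigl(\psi(\gq)^{-1}\Frob_\gq\mid U_\ell+W_\ell\bigr).$$
Now $U_\ell+W_\ell$ is the whole part of weight $>2k$ of (\ref{eq_Y}). Its Frobenius eigenvalues, counted with signs, do not depend on $\lambda$. Hence $u_{\lambda,t}(\gq)=u_{\lambda',t}(\gq)$ outside a set of density $0$. Summing over $t$ and letting $g$ vary proves (\ref{eq_indep}).

\emph{Step 2.} By Lemma \ref{Lem_ab}(c), write $U_\ell=\sum_ir_i\Ind_{F_i}^\Q\psi_{i,\lambda}$ with $r_i\in\Q$. By (\ref{eq_indep}) and the Chebotarev theorem, $U_{\ell'}=\sum_ir_i\Ind_{F_i}^\Q\psi_{i,\lambda'}$ for every $\lambda'$. Hence, for almost all $p$ and every $\iota':\Qb_\ell\to\CC$,
$$\iota'u(p)=\sum_ir_i\sum_{\Nm\gp=p}\psi_i(\gp).$$
The right-hand side does not depend on $\iota'$, so the algebraic integer $u(p)$ lies in $\Z$. Taking $\ell'=p$, we see that the same sum equals $\tr^*(\Frob_p\mid U_p)$, provided $p$ is unramified in the $F_i$ and prime to the moduli of the $\psi_i$. By Lemma \ref{Lem_p}(a), for almost all $p$,
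$$N_X(p)-s(p)-u(p)=\tr^*(\Frob_p\mid W_p).$$
This integer is divisible by $p^k$ by Lemma \ref{Lem_p}(b).
\end{proof}

The analytic input is the following statement, proved in section \ref{Sec_analytic}.

\begin{prop}\label{Prop_equi}
Let $K/\Q$ be a finite Galois extension such that $\Gamma_K$ maps into $G_\ell^0$. Let $g\in\Gal(K/\Q)$ be such that $\tr U_\ell$ is not identically zero on $\Gamma(g)$. Then for every real $\theta\neq0$, the numbers $\theta u(p)/p^k$, $p\in\mathcal{P}(g)$, are equidistributed modulo $1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{Th_key}]
Fix $\ell$. We first prove (ii) for $\Omega_{a,\ell}$. Consider the class function
$$\phi=\bigl(\tr(L_\ell+T_\ell+U_\ell)-a\bigr)\chi^{-k}$$
on $G_\ell$. By Proposition \ref{Prop_indep}, for large $p$ one has $\phi(\Frob_p)\in\Z[1/p]$, together with
\begin{equation}\label{eq_phi}
\left|\phi(\Frob_p)-\frac{u(p)}{p^k}\right|\leq B+1,\qquad\quad N_X(p)\equiv a\md{p^k}\iff\phi(\Frob_p)\in\Z.
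\end{equation}
By continuity, $\phi$ maps $\Gamma$ to $\Z_\ell$. Let $C$ be a component of $G_\ell$ on which $\tr M_\ell$ is not identically $a$. We show that the primes with Frobenius in $C$ and $\phi(\Frob_p)\in\Z$ have density $0$.

\emph{First case: $\tr U_\ell=0$ on $C$.} By (\ref{eq_phi}), only finitely many integers can occur as $\phi(\Frob_p)$. By Theorem \ref{Th_Serre}, it suffices to check that $\phi$ is not constant on $C$. Suppose it is. Since $\chi^{-k}\tr T_\ell$ is constant on $C$, so is $(\tr L_\ell-a)\chi^{-k}$. The group $G_\ell^0$ acts non-trivially on $\chi^{-k}$, and on $R\otimes\chi^{-k}$ for each $R$ in $L_\ell$. So this constant is $0$ by Lemma \ref{Lem_mean}(a). Then $\tr M_\ell=a$ on $C$, a contradiction.

\emph{Second case: $\tr U_\ell$ is not identically zero on $C$.} Let $\nu\geq1$. Choose $K/\Q$ finite Galois such that $\Gamma_K$ maps into $G^0_\ell$ and the reduction of $\phi$ modulo $\ell^\nu$ factors through $\Gal(K/\Q)$. The inverse image of $C$ in $\Gamma$ is a union of sets $\Gamma(g)$. By Zariski density, $\tr U_\ell$ vanishes identically on none of them. Fix such a $g$, and an integer $b$ congruent to $\phi$ modulo $\ell^\nu$ on $\Gamma(g)$.

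If $p\in\mathcal{P}(g)$ is large and $\phi(\Frob_p)\in\Z$, then $\phi(\Frob_p)\in b+\ell^\nu\Z$. By (\ref{eq_phi}), the number $\ell^{-\nu}u(p)/p^k$ then lies within $(B+1)\ell^{-\nu}$ of $b\ell^{-\nu}$ modulo $1$. By Proposition \ref{Prop_equi}, these primes have relative upper density at most $2(B+1)\ell^{-\nu}$ in $\mathcal{P}(g)$. Summing over the distinct sets $\mathcal{P}(g)$, the primes under consideration have upper density at most $2(B+1)\ell^{-\nu}$. Letting $\nu\to\infty$ completes the proof of (ii) for $\Omega_{a,\ell}$.

Next, if $p$ is large and $\Frob_p\in\Omega_{a,\ell}$, then $\phi(\Frob_p)=p^{-k}\tr(\Frob_p\mid T_\ell)$. This is a rational number and a sum of roots of unity, hence an integer. So, up to a set of density $0$, the condition $\Frob_p\in\Omega_{a,\ell}$ is equivalent to $N_X(p)\equiv a\md{p^k}$. The symmetric difference of $\Omega_{a,\ell}$ and $\Omega_{a,\ell'}$ is therefore an open set of measure $0$. It is empty, so $\Omega_{a,\ell}$ does not depend on $\ell$.

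Finally let $p\notin\Sigma_X$ be any prime with $\Frob_p\in\Omega_a$. We may now take $\ell=p$. The trace of $M_p-a[\mathbf{1}]$ vanishes near $\Frob_p$, so $\tr^*(\Frob_p\mid M_p)=a$ by Lemma \ref{Lem_p}(c). By (\ref{eq_trace}) and Lemma \ref{Lem_p}(a),
$$N_X(p)-a=\tr^*(\Frob_p\mid T_p+W_p).$$
All the Hodge--Tate weights occurring in $T_p$ and $W_p$ are $\geq k$. So (i) follows from Lemma \ref{Lem_p}(b).
\end{proof}

\subsection{Schemes satisfying the condition $(\mathrm{H}_k)$}

\begin{proof}[Proof of Proposition \ref{Prop_cases}]
If $Y$ is smooth and projective, the Hodge--Tate weights of $H^w(Y)$ are at least $w-\dim Y$. They are $\geq k$ when $w>2k$ and $\dim Y\leq k+1$. With (\ref{eq_Y}), this proves (a).

Let $R$ be an irreducible representation of $\Gamma$ and $F/\Q$ a finite Galois extension. The irreducible summands of $R|_{\Gamma_F}$ are conjugate. So if one of them is potentially abelian, or has Hodge--Tate weights $\geq k$ at every embedding, the same is true of $R$. We may therefore examine each cohomology group over a large number field.

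The cohomology of a Fermat hypersurface is potentially abelian, since its primitive part is a sum of eigenlines for the group of diagonal automorphisms, with distinct characters. So is the cohomology of an abelian variety with complex multiplication, and hence that of every product $P$ allowed in the definition of CM-dominated. Let $P\dashrightarrow Y$ be dominant, with $Y$ smooth and projective. After blow-ups with smooth centres, we get a surjective morphism $P'\to Y$. Then $H^w(Y)$ embeds in $H^w(P')$. The latter is the sum of $H^w(P)$ and of groups $H^{w-2i}(D)(-i)$, with $D$ a centre and $i\geq1$, whose Hodge--Tate weights are $\geq1$. So every irreducible subquotient of $H^w(Y)$ with a Hodge--Tate weight $0$ is potentially abelian. If instead $h^{w,0}(Y)=0$, there is no such subquotient. This proves (d).

In (c), the first paragraph leaves only the groups $H^3(Y_j)$ with $\dim Y_j=3$, to which the same argument applies.

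In (b), $X_{\Qb}$ is the quotient by a finite group of $X':y_1^m+\dots+y_r^m=c_0$, with $m=m_1\cdots m_r$. So $H^i_c(X)$ embeds in $H^i_c(X')$. If $c_0\neq0$, then $X'$ is the complement of one Fermat hypersurface in another. If $c_0=0$, it is the union of a point and a $\mathbf{G}_m$-bundle over a Fermat hypersurface. In both cases all the irreducible subquotients of $H^i_c(X')$ are potentially abelian.
\end{proof}

\section{Distribution modulo $1$ of values of Hecke characters}\label{Sec_analytic}

Let $F$ be a number field of degree $d$. Let $\psi_1,\dots,\psi_r$ be algebraic Hecke characters of $F$ modulo $\gm$, with types $t_j$ and weights $w_j$. We assume that:
\begin{itemize}
\item each $w_j$ is positive and each $t_j$ has a negative exponent;
\item $t_i\notin\{t_j,\bar t_j\}$ for $i\neq j$.
\end{itemize}
The first condition gives $t_j\neq\bar t_j$, and in particular $d\geq2$. Ideals in this section are integral and prime to $\gm$. For $z\in\CC^r$, set $\|z\|=\max|z_j|$ and
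$$\Phi_z(\ga)=\re\sum_{j=1}^rz_j\psi_j(\ga).$$

\begin{theo}\label{Th_sum}
There is $\delta>0$ such that for every narrow ray class $\mathcal{C}$ modulo $\gm$ and every non-zero $c\in\CC^r$,
$$\sum_{\gp\in\mathcal{C},\ \Nm\gp\leq x}e(\Phi_c(\gp))\ll_cx^{1-\delta}.$$
\end{theo}

The proof follows the classical treatment of $\sum_pe(p^\alpha)$ for non-integral $\alpha$, by the methods of van der Corput and of Vinogradov and Vaughan. Here the positive weight makes the phase large, and the negative exponent prevents it from being a polynomial. We begin with sums over all ideals.

\begin{lem}\label{Lem_sum}
For every $A\geq1$ there is $\delta>0$ such that, uniformly for $1\leq y\leq y'\leq2y$ and $y^{-1/4}\leq\|z\|\leq y^A$,
$$\sum_{\ga\in\mathcal{C},\ y<\Nm\ga\leq y'}e(\Phi_z(\ga))\ll y^{1-\delta}.$$
\end{lem}

\begin{proof}
We may assume that $y$ is large. Set $H=y^{1/d}$.

\emph{Reduction to lattice points.} Fix an ideal $\gb$ in $\mathcal{C}^{-1}$ and write $\ga\gb=(\alpha)$, with $\alpha\equiv1\md{\gm}$ totally positive. We choose $\alpha$ in the usual fundamental cone for the totally positive units congruent to $1$ \cite[Chap. VI, \S 3]{Lang}. The sum then runs over the points $\alpha$ of a fixed translate of the lattice $\gb\gm$ such that $\alpha/H$ lies in a region $\mathcal{R}\subset F\otimes\R$. This region is contained in a fixed compact set on which the norm does not vanish. Its boundary is Lipschitz parametrizable, uniformly in $y$ and $y'$.

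One has $\psi_j(\ga)=\psi_j(\gb)^{-1}y^{w_j/2}(\alpha/H)^{t_j}$. Set $\Theta=\max_j|z_j|y^{w_j/2}$. Then
$$\Phi_z(\ga)=\Theta f_\eta(\alpha/H),\qquad f_\eta(\xi)=\re\sum_j\eta_j\psi_j(\gb)^{-1}\xi^{t_j},$$
for some $\eta$ with $\|\eta\|=1$. Since $w_j\geq1$ and $d\geq2$, one has $H^{1/2}\leq y^{1/4}\leq\Theta\leq H^{O(1)}$. So there is an integer $m\geq2$, bounded in terms of $A$, such that
\begin{equation}\label{eq_m}
H^{-3/2}\leq\Theta H^{-m}<H^{-1/2}.
\end{equation}

\emph{The $m$-th derivative is rarely small.} Let $v_1,\dots,v_d$ be a basis of $\gb\gm$, and let $\partial$ be the derivative in the direction $v_1$. In the coordinates $\xi_\sigma$ of $F\otimes\CC$, the function $f_\eta$ is a non-zero combination of the $2r$ distinct monomials $\xi^{t_j}$, $\xi^{\bar t_j}$. Each has a negative exponent, so $f_\eta$ has a pole along some hyperplane $\xi_\sigma=0$. As $\sigma(v_1)\neq0$, each application of $\partial$ raises the order of this pole by one. Hence $\partial^mf_\eta\neq0$.

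After multiplication by a fixed power of the norm, $\partial^mf_\eta$ becomes a non-zero real polynomial on $F\otimes\R$, of degree at most some fixed $b\geq1$. By compactness of the sphere $\|\eta\|=1$, its supremum on a fixed ball containing $\mathcal{R}$ is $\gg1$. By the Remez inequality \cite{BG}, the part of a ball where the absolute value of a polynomial of degree $\leq b$ is at most $\varepsilon$ times its supremum has relative volume $O(\varepsilon^{1/b})$. Thus, uniformly in $\eta$,
\begin{equation}\label{eq_Remez}
\operatorname{vol}\{\xi\in\mathcal{R},\ |\partial^mf_\eta(\xi)|\leq\varepsilon\}\ll\varepsilon^{1/b}.
\end{equation}

\emph{Decomposition into boxes.} Let $J=\lfloor H^{7/8}\rfloor$. Tile $F\otimes\R$ by half-open boxes with edges $Jv_i/H$. Each has diameter $O(H^{-1/8})$ and contains $J^d$ of the points $\alpha/H$, which is $\asymp y$ times its volume. The boxes meeting the boundary of $\mathcal{R}$ have total volume $O(H^{-1/8})$. On a box inside $\mathcal{R}$, the function $\partial^mf_\eta$ varies by $O(H^{-1/8})$. By (\ref{eq_Remez}), the boxes inside $\mathcal{R}$ in which $|\partial^mf_\eta|\leq H^{-1/16}$ at some point have total volume $O(H^{-1/(16b)})$. These two kinds of boxes contribute $O(yH^{-1/(16b)})$ to the sum.

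On each remaining box inside $\mathcal{R}$, the function $|\partial^mf_\eta|$ varies by a factor at most $2$ and lies between $H^{-1/16}$ and $O(1)$. Cut the points of the box into progressions $\xi+nv_1/H$, $0\leq n<J$. By (\ref{eq_m}), the $m$-th derivative of $n\mapsto\Theta f_\eta(\xi+nv_1/H)$ has absolute value between $\mu$ and $2\mu$, for some $\mu$ with
$$H^{-25/16}\leq\mu\ll H^{-1/2}.$$
Let $\kappa=1/(2^m-2)$, so that $2^{2-m}\geq2\kappa$. Van der Corput's $m$-th derivative test \cite[Th. 8.20]{IK} bounds the sum over the progression by
$$\ll J\mu^\kappa+J^{1-2^{2-m}}\mu^{-\kappa}\leq J\bigl(\mu^\kappa+(J^2\mu)^{-\kappa}\bigr)\ll JH^{-3\kappa/16}.$$
Summing over the $O(y/J)$ progressions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_sum}]
We detect $\mathcal{C}$ by ray class characters $\epsilon$. By partial summation, it suffices to save a power of $x$ in $\sum_{\Nm\ga\leq x}\Lambda(\ga)\epsilon(\ga)e(\Phi_c(\ga))$. Vaughan's identity \cite[Prop. 13.4]{IK} is a formal convolution identity and holds for ideals. With both parameters equal to $x^{1/3}$, it expresses this sum, up to $O(x^{1/3})$, in terms of $O(\log^2x)$ sums of the forms
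\begin{align*}
S_1&=\sum_{\Nm\gb\leq x^{2/3}}\beta_\gb\sum_{\Nm\ga\leq x/\Nm\gb}(\log\Nm\ga)^i\epsilon(\ga)e(\Phi_c(\ga\gb)),&&i\in\{0,1\},\\
S_2&=\sum_{\substack{y<\Nm\ga\leq2y,\ y_1<\Nm\gb\leq2y_1\\ \Nm(\ga\gb)\leq x}}\alpha_\ga\beta_\gb\,e(\Phi_c(\ga\gb)),&&y,y_1\geq x^{1/3},\quad yy_1\leq x.
\end{align*}
The coefficients $\alpha_\ga$, $\beta_\gb$ are $O(x^\varepsilon)$ for every $\varepsilon>0$. Let $\delta$ be given by Lemma \ref{Lem_sum} for $A=1+2\max w_j$. For $x$ large, that lemma applies whenever $y\geq x^{1/4}$ and $1\ll\|z\|\ll x^{\max w_j/2}$.

In $S_1$, the terms with $\Nm\ga\leq x^{1/4}$ contribute $O(x^{11/12+\varepsilon})$. For the others, note that $\Phi_c(\ga\gb)=\Phi_z(\ga)$ with $z_j=c_j\psi_j(\gb)$, so that $\|z\|\gg1$. Split the inner sum into ray classes and dyadic ranges, and remove the logarithm by partial summation. The lemma gives
$$S_1\ll x^{11/12+\varepsilon}+x^{1-\delta/4+\varepsilon}.$$

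For $S_2$, the Cauchy--Schwarz inequality gives
$$|S_2|^2\ll x^\varepsilon y\sum_{\gb,\gb'}\Bigl|\sum_{y<\Nm\ga\leq y'}e(\Phi_z(\ga))\Bigr|,\qquad z_j=c_j(\psi_j(\gb)-\psi_j(\gb')),$$
where $y'=\min(2y,x/\Nm\gb,x/\Nm\gb')$. Choose $j$ with $c_j\neq0$. Since $w_j\geq1$,
$$|z_j|\geq|c_j|\,\bigl|(\Nm\gb)^{w_j/2}-(\Nm\gb')^{w_j/2}\bigr|\gg y_1^{-1/2}|\Nm\gb-\Nm\gb'|.$$
So $\|z\|\gg1$ unless $|\Nm\gb-\Nm\gb'|\leq y_1^{1/2}$, which happens for $O(y_1^{3/2+\varepsilon})$ pairs. We use the trivial bound for these pairs and the lemma for the others. This yields
$$|S_2|^2\ll x^\varepsilon(yy_1)^2\bigl(y_1^{-1/2}+y^{-\delta}\bigr)\ll x^{2+\varepsilon}\bigl(x^{-1/6}+x^{-\delta/3}\bigr),$$
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_equi}]
We use Deuring's reduction to a cyclic extension. Let $F$ be the fixed field of $g$. The constituents of $U_\ell$ are potentially abelian, so $G^0_\ell$, and hence $\Gamma_K$, has abelian image in each of them. Thus Lemma \ref{Lem_ab} applies. Let $\gm$ be a multiple of the conductor of $K/F$ which is a modulus for all the one-dimensional summands $\psi$ of their restrictions to $\Gamma_F$.

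The primes $\gp\nmid\gm$ of $F$ with Frobenius $g$ are those of a union of narrow ray classes. Each $p\in\mathcal{P}(g)$ lies under the same positive number of primes of degree $1$ with Frobenius $g$, and only $O(\sqrt x)$ primes of higher degree have norm at most $x$. So it suffices to prove equidistribution over the primes $\gp$ of degree $1$ in one of these classes $\mathcal{C}$.

For such $\gp$, with $p=\Nm\gp$, the number $u(p)/p^k$ is a fixed linear combination of the $(\psi\Nm^{-k})(\gp)$. By Lemma \ref{Lem_ab}(b), each $\psi\Nm^{-k}$ has positive weight and a negative exponent. As $u(p)$ is real, we may take real parts and group together the characters of equal or conjugate types. This gives $u(p)/p^k=\Phi_c(\gp)$ on $\mathcal{C}$, for characters satisfying the assumptions of this section.

If $c$ were zero, $\tr U_\ell$ would vanish at the Frobenius elements of these primes, which are dense in an open subset of $\Gamma(g)$. By Zariski density it would vanish on $\Gamma(g)$, contrary to the hypothesis. So $c\neq0$. Theorem \ref{Th_sum}, applied to $h\theta c$ for each integer $h\neq0$, now verifies Weyl's criterion.
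\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_law}]
Take $k=1$. Since $h^{2,0}=0$, Lemma \ref{Lem_p} shows that the trace of $\Frob_p$ on $H^2$ is divisible by $p$ for almost all $p$. The traces on $H^0$ and $H^1$ are $O(\sqrt p)$. By Proposition \ref{Prop_indep},
$$N_X(p)/p\equiv u(p)/p+O(p^{-1/2})\md{1}.$$
On the components of $G_\ell$ where $\tr U_\ell=0$, this tends to $0$. On the others it is equidistributed, by Proposition \ref{Prop_equi}. The hypothesis $h^{j,0}\neq0$ gives $U_\ell\neq0$. So the proportion $\varrho$ of components of the second kind is at least $B^{-2}$, by Lemma \ref{Lem_mean}(b).
\end{proof}

\section{Examples and concluding remarks}\label{Sec_ex}

\subsection{Fermat hypersurfaces and their open subschemes}

\begin{ex}\label{Ex_Fermat}
Let $m\geq5$ and let $Y_m\subset\mathbb{P}^{m-1}$ be defined by $f=x_1^m+\dots+x_m^m=0$. The number $1+(p-1)N_{Y_m}(p)$ of zeros of $f$ in $\mathbf{F}_p^m$ is congruent to $-\sum_xf(x)^{p-1}$ modulo $p$. Only the monomial $(x_1\cdots x_m)^{p-1}$ contributes to this sum. So $N_{Y_m}(p)\equiv1\md{p}$ if $p\not\equiv1\md{m}$, and otherwise
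$$N_{Y_m}(p)\equiv1+(-1)^m\frac{(p-1)!}{\left(\frac{p-1}{m}\right)!^{\,m}}\md{p}.$$

Take $k=1$. The only non-zero $h^{j,0}$ with $j>0$ is $h^{m-2,0}=1$. So $U_\ell$ has a single constituent, in which the Hodge--Tate weight $0$ occurs once. Over $\Q(\mu_m)$ it is a sum of characters. Exactly one of them has Hodge--Tate weight $0$ at a given embedding, so this character differs from the others on every open subgroup. By linear independence of characters, $\tr U_\ell$ vanishes on no non-empty open subset of $\Gamma_{\Q(\mu_m)}$.

Hence $N_{Y_m}(p)/p$ is equidistributed modulo $1$ as $p$ runs over the primes congruent to $1$ modulo $m$. The primes with $N_{Y_m}(p)\equiv a\md{p}$ have density $1-1/\varphi(m)$ for $a=1$, and density $0$ for every other $a$.
\end{ex}

\begin{ex}
The quintic threefold $Y_5$ has $b_3=204$. Let $X=Y_5-D$, where $D$ is any closed subscheme with $\dim D_\Q\leq2$. The cohomology of $D$ need not have complex multiplication, and nothing is assumed about the archimedean distribution of its Frobenius traces. Still, $D$ contributes nothing to $U_\ell$. By Example \ref{Ex_Fermat} and the second case in the proof of Theorem \ref{Th_key}, for each $a$ the primes $p\equiv1\md{5}$ with $N_X(p)\equiv a\md{p}$ have density $0$. Therefore, for all $D$ and all $a_1,\dots,a_n$,
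$$\dens\{p,\ N_X(p)\not\equiv a_1,\dots,a_n\md{p}\}\geq\frac14.$$
Equality holds for $D=\emptyset$ as soon as some $a_i$ equals $1$.
\end{ex}

\subsection{The remaining case}\label{Sec_limit}

We expect Theorem \ref{Th_main}(i) to hold with no hypothesis on $X$, but our method does not reach this: Lemma \ref{Lem_sum} relies on the description of Hecke characters by lattice points. Already for threefolds, the general statement bears on Serre's conjecture on ordinary primes.

Indeed, let $C$ be a curve of genus $3$ over $\Q$, and let $X$ be a model of the complement of the theta divisor in $\operatorname{Pic}^2(C)$. For large $p$, write $\sum c_ix^i$ for the numerator of the zeta function of $C$ modulo $p$. The numbers of $\mathbf{F}_p$-points of $\operatorname{Pic}^2(C)$ and of the theta divisor are congruent modulo $p$ to $c_0+c_1+c_2+c_3$ and $c_0+c_1+c_2$ respectively. So $N_X(p)\equiv c_3\md{p}$, which is non-zero exactly when $C$ is ordinary at $p$. The theorem for this $X$ would say that the ordinary primes of $C$ are either finite in number or of positive density. As far as we know, this is open for general $C$.

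\begin{thebibliography}{99}

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\bibitem{Ber} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002), 219--284.

\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973), 345--356.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{Dev} L. Devin, \emph{On the congruence class modulo prime numbers of the number of rational points of a variety}, arXiv:1601.02373.

\bibitem{Fal} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem{Fon} J.-M. Fontaine, \emph{Repr\'esentations $\ell$-adiques potentiellement semi-stables}, Ast\'erisque 223 (1994), 321--347.

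\bibitem{FK} \'E. Fouvry and N. Katz, \emph{A general stratification theorem for exponential sums, and applications}, J. reine angew. Math. 540 (2001), 115--166.

\bibitem{Hui} C. Y. Hui, \emph{The abelian part of a compatible system and $\ell$-independence of the Tate conjecture}, Manuscripta Math. 161 (2020).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974), 73--77.

\bibitem{Lang} S. Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem{LZ} F. Luca and W. Zudilin, \emph{Poor man's transcendence for Frobenius traces of elliptic curves}, arXiv:2507.14773.

\bibitem{MS} T. Matsusaka and S. Seki, \emph{Some results on naive transcendence in the ring of integers modulo infinitely large primes}, arXiv:2604.25566.

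\bibitem{Och} T. Ochiai, \emph{$l$-independence of the trace of monodromy}, Math. Ann. 315 (1999), 321--340.

\bibitem{Ogus} A. Ogus, \emph{Hodge cycles and crystalline cohomology}, in Lecture Notes in Math. 900, Springer, 1982, 357--414.

\bibitem{Raj} C. S. Rajan, \emph{On strong multiplicity one for $l$-adic representations}, Int. Math. Res. Not. 1998, no. 3, 161--172.

\bibitem{Saw} W. Sawin, \emph{Ordinary primes for abelian surfaces}, arXiv:1506.04784.

\bibitem{Ser68} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Ser81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Ser12} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem{Tsu} Y. Tsuruta, \emph{On the finite transcendence of Frobenius traces for abelian varieties over $\mathbb{Q}$}, arXiv:2605.17674.

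\bibitem{WYZ} H. Wang, S. Yi and B. Zhang, \emph{A positive proportion of primes are ordinary for Ramanujan's discriminant}, arXiv:2612.16169.

\end{thebibliography}

\end{document}
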